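\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{rellich}{Rellich's theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\calB}{\mathcal B}
\newcommand{\calK}{\mathcal K}
\newcommand{\calN}{\mathcal N}
\newcommand{\calU}{\mathcal U}
\newcommand{\Hsur}{\mathcal H_{\mathrm{sur}}}
\newcommand{\Hpp}{\mathcal H_{\mathrm{pp}}}
\newcommand{\Hac}{\mathcal H_{\mathrm{ac}}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}

\title[A short proof of directional ballistic transport]{A short proof of directional ballistic transport for strip periodic potentials on $\mathbb Z^2$}
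\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Black, Damanik, Malinovitch, and Young proved that the surface states of a Schr\"odinger operator on $\bbZ^2$ with a strip periodic potential have non-zero asymptotic velocity along the strip and zero asymptotic velocity across it. We give a short proof of this theorem. Raising the energy of the open channels outside the strip turns each embedded eigenvalue of a Floquet fiber into an isolated eigenvalue, to which ordinary perturbation theory applies. We also show that every non-zero state in the domain of the position operator is ballistic.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and main results}
A periodic line defect in a lattice can bind a quantum particle in the transverse direction and leave it free to travel along the line. A basic model is the operator $H=H_0+V$ on $\ell^2(\bbZ^2)$, where
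\begin{align*}
(H_0\psi)(x,y)=\psi(x+1,y)+\psi(x-1,y)+\psi(x,y+1)+\psi(x,y-1)
\end{align*}
and $V:\bbZ^2\to\bbR$ is \emph{strip periodic}: for some positive integers $R$ and $L$,
\begin{align*}
V(x,y)=0\quad\text{if }|x|>R,\qquad V(x,y+L)=V(x,y)\quad\text{for all }x,y.
\end{align*}
For this model, the picture above was made rigorous by Black, Damanik, Malinovitch, and Young \cite{BDMY}. Our purpose is to give a simpler proof of their main theorem.

Throughout, $H$ denotes an operator of this form. Let $X$ and $Y$ be multiplication by $x$ and $y$, let $\vec Q=(X,Y)$ with $D(\vec Q)=D(X)\cap D(Y)$, and write $A_H(t)=e^{itH}Ae^{-itH}$. A state $\psi\in D(\vec Q)$ exhibits \emph{ballistic transport} if the norm limits
\begin{align}\label{eq:limits}
G^x\psi:=\lim_{T\to\infty}\frac1T X_H(T)\psi,\qquad G^y\psi:=\lim_{T\to\infty}\frac1T Y_H(T)\psi
\end{align}
exist and are not both zero. The transport is \emph{directional} if $G^x\psi=0$ and $G^y\psi\neq0$. Weaker notions of ballistic motion are surveyed in \cite{DMY}.

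Ballistic transport was established in \cite{BDMY} for a dense set of states. In fact, it holds for every state to which the definition can apply:

\begin{theorem}\label{thm:all}
For every $\psi\in D(\vec Q)\setminus\{0\}$, both limits in \eqref{eq:limits} exist and $G^y\psi\ne0$.
\end{theorem}

The states bound to the strip are singled out by the Floquet transform $\calU$ in the variable $y$, which we recall in Section~\ref{sec:prelim}. It decomposes $H$ into self-adjoint fibers $H(k)$ on $\calK=\ell^2(\bbZ\times\bbZ_L)$, with $k\in\calB=[0,2\pi/L)$. The \emph{surface states} are the elements of
\begin{align*}
\Hsur=\{\psi\in\ell^2(\bbZ^2)\mid (\calU\psi)(k)\in\Hpp(H(k))\text{ for a.e. }k\in\calB\},
\end{align*}
where $\Hpp$ denotes the closed span of the eigenvectors. To determine how they move, we need just one fact about the dependence of the fibers on $k$. Let $\pi_E(k)$ be the orthogonal projection onto $\ker(H(k)-E)$.

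\begin{theorem}\label{thm:fiber}
There is a countable set $\calN\subset\bbR$ such that, for every $k\in\calB\setminus\calN$ and every eigenvalue $E$ of $H(k)$, there is a real number $v(k,E)\neq0$ with
\begin{align*}
\pi_E(k)H'(k)\pi_E(k)=v(k,E)\,\pi_E(k).
\end{align*}
\end{theorem}

From this we deduce the main theorem of \cite{BDMY}:

\begin{theorem}\label{thm:main}
Every $\psi\in D(\vec Q)\cap\Hsur\setminus\{0\}$ exhibits directional ballistic transport.
\end{theorem}

The same method recovers two complementary results of that paper: $D(\vec Q)\cap\Hsur$ is dense in $\Hsur$, and the spectrum of $H$ is purely absolutely continuous.

\subsection{Prior work}
The study of surface states for partially periodic potentials goes back to Davies-Simon \cite{DS}. Filonov-Klopp \cite{FK} proved absolute continuity of the spectrum for continuum models with superexponential transverse decay. The passage from non-vanishing group velocities to ballistic transport is due to Asch-Knauf \cite{AK} in the fully periodic case, and the absence of ballistic motion for point spectrum is due to Simon \cite{Simon}. Section~\ref{sec:surface} is a condensed form of these two arguments, as adapted in \cite{BDMY}.

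The real difficulty is that $H(k)$ may have eigenvalues embedded in its essential spectrum. In \cite{BDMY}, the eigenvalues are described as the zeros of a determinant built from transfer matrices, which is nonlinear in both $E$ and $k$. The zero set is then analyzed with a version of the Weierstrass preparation theorem, and eigenvalues at thresholds are treated separately. The later work of Black, Damanik, Kuchment, Malinovitch, and Young \cite{BDKMY} concerns continuum operators with at least two transverse dimensions, which we do not consider. It follows a similar plan, with a Dirichlet-to-Neumann map in place of the transfer matrices. We know of no other proof of Theorem~\ref{thm:main}.

Our approach borrows an idea from the spectral theory of hyperbolic surfaces. Lax-Phillips \cite{LP} and Colin de Verdi\`ere \cite{CdV} cut off the zeroth Fourier mode high in a cusp. This gives an operator with discrete spectrum that still has all cusp forms among its eigenfunctions. Phillips-Sarnak \cite{PS} and Hillairet-Judge \cite[Sections 2--3]{HJ} combined this construction with analytic perturbation theory. For waveguides, Levitin-Marletta \cite{LM} used a related auxiliary problem to locate candidates for embedded eigenvalues. Our contribution is to observe that a bounded variant of the cutoff applies to $H(k)$, and that it replaces the analysis of the zero set in \cite{BDMY}.

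\subsection{Overview of the proofs}
Outside the strip, $H(k)$ splits into $L$ free one-dimensional channels. An eigenfunction vanishes there in every channel whose band contains its energy. It is therefore unaffected if we add a constant potential to those channels outside the strip. Their bands, however, move away, and the eigenvalue becomes isolated. This works equally well when the eigenvalue lies at a threshold.

Only $2^L$ auxiliary operators arise in this way. Each is an entire function of $k$ with derivative $H'(k)$. Their isolated eigenvalues are analytic by Rellich's theorem and non-constant by the complex quasimomentum argument of Thomas \cite{Thomas}. Differentiating the eigenvalue equation then gives Theorem~\ref{thm:fiber}. The auxiliary operators may have eigenfunctions that $H(k)$ does not have, but for Theorem~\ref{thm:main} there is no need to identify them.

\subsection*{Outline of the paper}
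Section~\ref{sec:prelim} fixes notation. We prove Theorem~\ref{thm:fiber} in Section~\ref{sec:fiber} and Theorem~\ref{thm:main} in Section~\ref{sec:surface}. The last two sections are not needed for these results: Section~\ref{sec:scattering} proves Theorem~\ref{thm:all}, and Section~\ref{sec:density} treats density and absolute continuity.

\section{Preliminaries}\label{sec:prelim}
For $j\in\bbZ_L$, set $\theta_j=2\pi j/L$ and $\eps_j(k)=2\cos(k+\theta_j)$. Taking the Fourier transform in $y$ and cutting the circle into $L$ arcs gives a unitary map $\calU:\ell^2(\bbZ^2)\to L^2(\calB;\calK)$,
\begin{align*}
(\calU\psi)(k,x,j)=\frac1{\sqrt{2\pi}}\sum_{y\in\bbZ}\psi(x,y)e^{-i(k+\theta_j)y}.
\end{align*}
Up to normalization, this is the transform of \cite{BDMY} followed by the Fourier transform on $\bbZ_L$, so it defines the same space $\Hsur$. We call $j$ the \emph{channel}.

Write $V(x,y)=\sum_{m\in\bbZ_L}\hat V(x,m)e^{i\theta_my}$. Then $(\calU H\psi)(k)=H(k)(\calU\psi)(k)$, where $H(k)=H_0(k)+W$ and
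\begin{align*}
(H_0(k)u)(x,j)&=u(x+1,j)+u(x-1,j)+\eps_j(k)u(x,j),\\
(Wu)(x,j)&=\sum_{m\in\bbZ_L}\hat V(x,m)u(x,j-m).
\end{align*}
These formulas define $H(k)$ for all $k\in\bbC$. The operator $W$ is self-adjoint and independent of $k$. It satisfies $W=\chi W\chi$, where $\chi$ is the finite rank projection in $\calK$ onto the sites with $|x|\le R$.

Besides the spectral theorem, the proof of Theorem~\ref{thm:main} uses two textbook results. One is Weyl's theorem that a self-adjoint finite rank perturbation does not change the essential spectrum. The other is the following; see \cite[Sections II.6.1--2, VII.1.3, and VII.3.1]{Kato}.

\begin{rellich}
Let $A(k)$ be a norm-analytic family of bounded self-adjoint operators, with $k$ in an open real interval $I_0$. Let $E_0$ be an isolated eigenvalue of $A(k_0)$ of multiplicity $r<\infty$. Then there are arbitrarily short open intervals $I\ni k_0$ and $J\ni E_0$, analytic functions $\lambda_1,\dots,\lambda_r:I\to J$, and analytic vector functions $\varphi_1,\dots,\varphi_r$ on $I$ such that, for all $k\in I$,
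\begin{align*}
A(k)\varphi_n(k)=\lambda_n(k)\varphi_n(k)
\end{align*}
and the $\varphi_n(k)$ form an orthonormal basis of $\Ran\one_J(A(k))$. In finite dimensions, $A(k)$ has an analytic orthonormal eigenbasis on all of $I_0$.
\end{rellich}

\section{Group velocities of the surface states}\label{sec:fiber}

\subsection{Isolating the eigenvalues of $H(k)$}
For $S\subset\bbZ_L$, let $\one_S$ be the projection in $\calK$ onto the channels $j\in S$. Let $\Pi_S=(1-\chi)\one_S$ be its part outside the strip, and define
\begin{align*}
H_S(k)=H(k)+5\,\Pi_S.
\end{align*}
We may write $H_S(k)=D_S(k)+W_S$, where
\begin{align*}
D_S(k)=H_0(k)+5\,\one_S,\qquad W_S=W-5\chi\one_S=\chi W_S\chi.
\end{align*}
In each channel, $D_S(k)$ is the free Laplacian on $\bbZ$ plus a constant. Hence, for every $k\in\bbC$, it is a normal operator with spectrum
\begin{align}\label{eq:spec}
\sigma(D_S(k))=\bigcup_{j\notin S}\big(\eps_j(k)+[-2,2]\big)\cup\bigcup_{j\in S}\big(\eps_j(k)+[3,7]\big).
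\end{align}
For real $k$, Weyl's theorem shows that this set is the essential spectrum of $H_S(k)$.

\begin{lemma}\label{lem:isolate}
Let $k,E\in\bbR$ and $S=\{j\mid |E-\eps_j(k)|\le2\}$. Then $E\notin\sigma(D_S(k))$, and $\Pi_Su=0$ for all $u\in\ker(H(k)-E)$. In particular,
\begin{align*}
\ker(H(k)-E)\subset\ker(H_S(k)-E).
\end{align*}
\end{lemma}

\begin{proof}
The first claim is read off from \eqref{eq:spec}. For the second, let $j\in S$ and write $E-\eps_j(k)=2\cos\alpha$ with $\alpha$ real. Then
\begin{align*}
u(x+1,j)+u(x-1,j)=2\cos\alpha\;u(x,j)\qquad\text{for }|x|>R.
\end{align*}
On each of the half-lines $x>R$ and $x<-R$, the sequence $u(\cdot,j)$ is therefore of the form $ae^{i\alpha x}+be^{-i\alpha x}$ if $\sin\alpha\ne0$, and of the form $(a+bx)e^{i\alpha x}$ if $\sin\alpha=0$. Square summability forces $a=b=0$.
\end{proof}

Next, we show that an isolated eigenvalue of $H_S(k)$ cannot stay constant as $k$ varies.

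\begin{lemma}\label{lem:thomas}
Let $S\subset\bbZ_L$ and $E\in\bbR$. Let $I\subset\bbR$ be a non-empty open interval on which $E\notin\sigma(D_S(k))$. Then there is a $k\in I$ for which $E$ is not an eigenvalue of $H_S(k)$.
\end{lemma}

\begin{proof}
Since $W_S$ maps into the finite-dimensional space $\Ran\chi$, the function
\begin{align*}
d(k)=\det\Big(\big(1+W_S(D_S(k)-E)^{-1}\big)\big|_{\Ran\chi}\Big)
\end{align*}
is well defined and holomorphic on the open set $O=\{k\in\bbC\mid E\notin\sigma(D_S(k))\}$. If $k\in O$ and $H_S(k)u=Eu$ with $u\ne0$, then $(D_S(k)-E)u=-W_Su$ is a non-zero null vector of this matrix, so $d(k)=0$. It thus suffices to show that $d$ does not vanish identically on $I$.

Choose $k_0\in I$ with $\sin(k_0+\theta_j)\ne0$ for all $j$. We have
\begin{align*}
\operatorname{Im}\eps_j(k_0+it)=-2\sin(k_0+\theta_j)\sinh t,
\end{align*}
so \eqref{eq:spec} and normality give $\|(D_S(k_0+it)-E)^{-1}\|\le C/\sinh t$ for $t>0$. Therefore the ray $k_0+i[0,\infty)$ lies in the connected component of $O$ that contains $I$, and $d(k_0+it)\to1$ as $t\to\infty$. The identity theorem finishes the proof.
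\end{proof}

\subsection{Proof of Theorem~\ref{thm:fiber}}\label{sec:proofFiber}
For each $S\subset\bbZ_L$, let
\begin{align*}
\Sigma_S=\{(k,E)\in\bbR^2\mid E\in\sigma(H_S(k))\setminus\sigma(D_S(k))\}.
\end{align*}
At a point of $\Sigma_S$, the energy $E$ is an isolated eigenvalue of $H_S(k)$ of finite multiplicity. Rellich's theorem provides a rectangle $I\times J$ around this point, together with analytic eigenpairs $(\lambda_n,\varphi_n)$ of $H_S$ on $I$. We take the rectangle so small that $J\cap\sigma(D_S(k))=\emptyset$ for $k\in I$. By Lemma~\ref{lem:thomas}, no $\lambda_n$ is constant.

Cover each $\Sigma_S$ by countably many such rectangles. Let $\calN$ consist of the zeros, for all these rectangles, of the derivatives $\lambda_n'$ and of those differences $\lambda_n-\lambda_m$ within one rectangle that do not vanish identically. These are countably many non-zero analytic functions, so $\calN$ is countable.

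Now let $k\in\calB\setminus\calN$, let $E$ be an eigenvalue of $H(k)$, and write $\pi=\pi_E(k)$. With $S$ as in Lemma~\ref{lem:isolate}, we have $(k,E)\in\Sigma_S$ and
\begin{align}\label{eq:inclusion}
\Ran\pi\subset\ker(H_S(k)-E).
\end{align}
Choose a rectangle of the cover of $\Sigma_S$ that contains $(k,E)$. The kernel in \eqref{eq:inclusion} is spanned by the $\varphi_n(k)$ with $\lambda_n(k)=E$. Since $k\notin\calN$, these $\lambda_n$ are all the same function $\lambda$, and $\lambda'(k)\ne0$. Differentiating $H_S\varphi_n=\lambda\varphi_n$ and using $H_S'=H'$, we get
\begin{align*}
(H'(k)-\lambda'(k))\varphi_n(k)=-(H_S(k)-E)\varphi_n'(k).
\end{align*}
By \eqref{eq:inclusion} and self-adjointness, $\pi$ annihilates the right-hand side. So $\pi(H'(k)-\lambda'(k))$ vanishes on $\ker(H_S(k)-E)$, and in particular on $\Ran\pi$. This proves the theorem with $v(k,E)=\lambda'(k)$.\qed

\section{Directional transport of the surface states}\label{sec:surface}
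The momentum operators $P^x=i[H,X]$ and $P^y=i[H,Y]$ are
\begin{align*}
(P^x\psi)(x,y)&=i\big(\psi(x+1,y)-\psi(x-1,y)\big),\\
(P^y\psi)(x,y)&=i\big(\psi(x,y+1)-\psi(x,y-1)\big).
\end{align*}
Both have norm $2$ and are decomposed by $\calU$. The fiber $P^x(k)$ is given by the same formula as $P^x$. The fiber $P^y(k)$ is multiplication by $-2\sin(k+\theta_j)$, so $P^y(k)=H'(k)$. We need two standard lemmas, whose proofs we include.

\begin{lemma}\label{lem:commutator}
For $\psi\in D(X)$, we have $e^{-iTH}\psi\in D(X)$ and
\begin{align}\label{eq:FTC}
X_H(T)\psi=X\psi+\int_0^TP^x_H(t)\psi\,dt,
\end{align}
and likewise for $Y$ and $P^y$. Moreover, $\pi_E(k)P^x(k)\pi_E(k)=0$ for all real $k$ and $E$.
\end{lemma}

\begin{proof}
Let $X_N=\max(-N,\min(X,N))$. The commutator $i[H,X_N]$ is obtained from $P^x$ by deleting the bonds not contained in $\{|x|\le N\}$. It therefore has norm at most $2$ and converges strongly to $P^x$. Since $X_N$ is bounded,
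\begin{align*}
e^{iTH}X_Ne^{-iTH}\psi=X_N\psi+\int_0^Te^{itH}\,i[H,X_N]\,e^{-itH}\psi\,dt.
\end{align*}
The right-hand side converges to that of \eqref{eq:FTC}. In particular, $\|X_Ne^{-iTH}\psi\|$ is bounded in $N$, so $e^{-iTH}\psi\in D(X)$ by monotone convergence, and \eqref{eq:FTC} follows. The proof for $Y$ is identical. Finally, $\pi_E(k)[H(k),X_N]\pi_E(k)=0$, and $i[H(k),X_N]\to P^x(k)$ strongly.
\end{proof}

\begin{lemma}\label{lem:average}
Let $A$ and $P$ be bounded operators with $A$ self-adjoint, and let $\pi_E=\one_{\{E\}}(A)$. For $u\in\Hpp(A)$,
\begin{align*}
\lim_{T\to\infty}\frac1T\int_0^Te^{itA}Pe^{-itA}u\,dt=\sum_E\pi_EP\pi_Eu.
\end{align*}
\end{lemma}

\begin{proof}
The averages and the orthogonal sum on the right are linear in $u$ and have norm at most $\|P\|\|u\|$, so we may assume that $Au=Eu$. The average is then $f_T(A)Pu$, where $f_T(s)=\frac1T\int_0^Te^{it(s-E)}dt$. Since $|f_T|\le1$ and $f_T\to\one_{\{E\}}$ pointwise, it converges to $\pi_EPu$.
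\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $u_k=(\calU\psi)(k)$. For $a\in\{x,y\}$, consider the fiber averages
\begin{align}\label{eq:fiberAverage}
\frac1T\int_0^Te^{itH(k)}P^a(k)e^{-itH(k)}u_k\,dt,
\end{align}
which have norm at most $2\|u_k\|$. If they converge for a.e.\ $k$, then \eqref{eq:FTC} and dominated convergence show that $G^a\psi$ exists and that their limit is $(\calU G^a\psi)(k)$.

For $\psi\in\Hsur$ they do converge, by Lemma~\ref{lem:average}. Evaluating the limits with Lemma~\ref{lem:commutator} and Theorem~\ref{thm:fiber}, we find for a.e.\ $k$ that
\begin{align*}
(\calU G^x\psi)(k)=0,\qquad \|(\calU G^y\psi)(k)\|^2=\sum_Ev(k,E)^2\|\pi_E(k)u_k\|^2.
\end{align*}
As $u_k=\sum_E\pi_E(k)u_k$ and no $v(k,E)$ vanishes, the last sum is positive whenever $u_k\ne0$. Since $\psi\ne0$, this happens on a set of positive measure, and so $G^y\psi\ne0$.
\end{proof}

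\section{Transport of the scattering states}\label{sec:scattering}
We now treat the continuous subspace of $H(k)$. As in \cite{Frank,BDMY}, we use wave operators in each fiber. The Kato-Rosenblum theorem \cite[Theorem XI.8]{RS3} states that if $A$ and $B$ are self-adjoint, $A-B$ is trace class, and $B$ has purely absolutely continuous spectrum, then $e^{itA}e^{-itB}$ converges strongly as $t\to\infty$ to an isometry onto $\Hac(A)$. We denote this isometry by $\Omega(k)$ when $A=H(k)$ and $B=H_0(k)$.

\begin{lemma}\label{lem:complete}
For every real $k$, we have $\calK=\Hpp(H(k))\oplus\Ran\Omega(k)$.
\end{lemma}

\begin{proof}
We must exclude singular continuous spectrum. For $\operatorname{Im}z>0$, the kernel of $(H_0(k)-z)^{-1}$ in channel $j$ is
\begin{align*}
\frac{\mu^{|x-x'|}}{\mu-\mu^{-1}},\qquad\text{where }\mu+\mu^{-1}=z-\eps_j(k),\quad|\mu|<1.
\end{align*}
Hence the matrix $M(z)=\chi(H_0(k)-z)^{-1}\chi$ on $\Ran\chi$ continues holomorphically across every real point other than the thresholds $\eps_j(k)\pm2$. So does $\det(1+WM(z))$, whose zeros are isolated because it tends to $1$ as $z\to i\infty$. By the resolvent identity,
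\begin{align*}
\chi(H(k)-z)^{-1}\chi=M(z)(1+WM(z))^{-1}\quad\text{on }\Ran\chi,
\end{align*}
and this matrix therefore has finite boundary values outside a countable subset of $\bbR$. The singular part of a measure is carried by the set where the imaginary part of its Borel transform tends to infinity. Thus vectors in $\Ran\chi$ have no singular continuous component. Since $R$ may be increased at will, the same holds for all finitely supported vectors, and these are dense.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Discarding countably many $k$, we may assume that $k\notin\calN$ and that $\sin(k+\theta_j)\ne0$ for all $j$. In particular, $P^y(k)$ is invertible. By Lemma~\ref{lem:complete}, we can write
\begin{align*}
u_k=(\calU\psi)(k)=p_k+\Omega(k)w_k,\qquad p_k\in\Hpp(H(k)).
\end{align*}
For $a\in\{x,y\}$, the bounded operator $P^a(k)$ commutes with $H_0(k)$. Hence, as $t\to\infty$,
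\begin{align*}
e^{itH(k)}P^a(k)e^{-itH(k)}\Omega(k)w_k=e^{itH(k)}e^{-itH_0(k)}P^a(k)w_k+o(1)\longrightarrow\Omega(k)P^a(k)w_k.
\end{align*}
Together with Lemma~\ref{lem:average}, this shows that the averages \eqref{eq:fiberAverage} converge. So $G^x\psi$ and $G^y\psi$ exist, and
\begin{align*}
(\calU G^y\psi)(k)=\sum_Ev(k,E)\pi_E(k)p_k+\Omega(k)P^y(k)w_k.
\end{align*}
The terms on the right are mutually orthogonal, and they all vanish only if $p_k=w_k=0$. Therefore $G^y\psi\ne0$.
\end{proof}

\section{Density of localized surface states}\label{sec:density}
To see that Theorem~\ref{thm:main} applies to a dense set of surface states, we pick out those eigenfunctions of the auxiliary operators that also belong to $H(k)$. The argument parallels the selection of cusp form branches in \cite[Section 3]{HJ}.

\begin{proposition}\label{pr:branches}
There are countably many triples $(I,\lambda,\varphi)$, with $I\subset\bbR$ an open interval, $\lambda:I\to\bbR$ analytic and non-constant, and $\varphi:I\to\calK$ analytic with $\|\varphi(k)\|=1$, such that:
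\begin{enumerate}
\item $H(k)\varphi(k)=\lambda(k)\varphi(k)$ for all $k\in I$.
\item For all but countably many $k\in\calB$, the vectors $\varphi(k)$ from the triples with $I\ni k$ span a dense subspace of $\Hpp(H(k))$.
\item $\|X\varphi(k)\|$ is locally bounded on $I$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $S$, a rectangle $I\times J$ in the cover of $\Sigma_S$ from Section~\ref{sec:proofFiber}, and one of its eigenvalue branches $\lambda$. Consider the $\varphi_n$ with $\lambda_n\equiv\lambda$. The Gram matrix of the vectors $\Pi_S\varphi_n(k)$ is Hermitian and analytic on $I$. By Rellich's theorem, after an analytic unitary change of basis we may assume that these vectors are mutually orthogonal for each $k$. We keep the triple $(I,\lambda,\varphi_n)$ if $\Pi_S\varphi_n\equiv0$, in which case (1) holds. Otherwise, we add the countably many zeros of $\Pi_S\varphi_n$ to $\calN$. We do this for every $S$, every rectangle, and every branch.

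Let $k$ lie outside the enlarged set $\calN$, and let $u$ be an eigenfunction of $H(k)$. As in Section~\ref{sec:proofFiber}, we have $u=\sum_nc_n\varphi_n(k)$ for one of the families just considered, with $S$ given by Lemma~\ref{lem:isolate}. That lemma also gives
\begin{align*}
0=\|\Pi_Su\|^2=\sum_n|c_n|^2\|\Pi_S\varphi_n(k)\|^2.
\end{align*}
So only vectors that we kept occur in $u$, which proves (2).

For (3), the equation $H_S(k)\varphi(k)=\lambda(k)\varphi(k)$ implies
\begin{align*}
(D_S(k)-\lambda(k))X_N\varphi(k)=[D_S(k),X_N]\varphi(k)-X_NW_S\varphi(k).
\end{align*}
The right-hand side has norm at most $2+R\|W_S\|$, and $(D_S(k)-\lambda(k))^{-1}$ is locally bounded on $I$. It remains to let $N\to\infty$.
\end{proof}

\begin{corollary}
The set $D(\vec Q)\cap\Hsur$ is dense in $\Hsur$, and $H$ has purely absolutely continuous spectrum.
\end{corollary}

\begin{proof}
For a triple as above and $f\in C_c^\infty(I\cap(0,2\pi/L))$, let $\psi=\calU^*(f\varphi)$. This state lies in $\Hsur$ by (1) and in $D(X)$ by (3). It lies in $D(Y)$ because its Fourier transform in $y$ is a smooth $\ell^2(\bbZ)$-valued function on the circle. Suppose that $\eta\in\Hsur$ is orthogonal to all such $\psi$. Then, for each triple, $(\calU\eta)(k)\perp\varphi(k)$ for a.e.\ $k\in I\cap\calB$, so $\eta=0$ by (2). This proves density.

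Now let $Z\subset\bbR$ be a Borel set of Lebesgue measure zero. For $\psi$ as above,
\begin{align*}
\|\one_Z(H)\psi\|^2=\int_{\lambda^{-1}(Z)}|f(k)|^2\,dk=0,
\end{align*}
since $\lambda$ is a local diffeomorphism outside a discrete set. Thus $\one_Z(H)$ vanishes on $\Hsur$. If instead $\eta\perp\Hsur$, then (2) and Lemma~\ref{lem:complete} give $(\calU\eta)(k)\in\Hac(H(k))$ for a.e.\ $k$. Hence $\one_Z(H(k))(\calU\eta)(k)=0$ a.e., and $\one_Z(H)\eta=0$ as well.
\end{proof}

\end{document}
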